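\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\Neu}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal cuboids by cutting and stacking]{Convergence of cuboids optimising Laplacian eigenvalues by cutting and stacking}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gittins and Larson that, in every dimension $n\geq 2$, the unit-measure cuboids which minimise the Dirichlet eigenvalue $\lambda_k$, or maximise the Neumann eigenvalue $\mu_k$, tend to the cube as $k\to\infty$. We recover their rates of convergence, both for the cuboids and for the optimal values.

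The main difficulty is to exclude degenerating cuboids. We do this by one elementary count, valid for both boundary conditions: cutting an elongated cuboid in half and stacking the halves increases no Dirichlet eigenvalue and decreases no Neumann eigenvalue. The argument also covers Riesz means and eigenvalue averages, including the Neumann averages, which Gittins and Larson left open.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded Lipschitz domain $\Omega\subset\R^n$, $n\geq 2$, we denote by
\[
0<\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\dots
\qquad\text{and}\qquad
0=\mu_0(\Omega)\leq\mu_1(\Omega)\leq\dots
\]
the eigenvalues of the Dirichlet and the Neumann Laplacian, counted with multiplicity.

\subsection{Shape optimisation at high frequency}
Amongst domains of given measure, the ball minimises $\lambda_1$ and maximises $\mu_1$, but few other optimal shapes are known (see~\cite{H}). Antunes and Freitas~\cite{AF} asked what happens to optimal shapes as $k\to\infty$, and proved that the rectangles of unit area minimising $\lambda_k$ tend to the square. Van den Berg, Bucur and Gittins~\cite{BBG} then treated Neumann eigenvalues of rectangles, and van den Berg and Gittins~\cite{BG} treated Dirichlet eigenvalues of cuboids in $\R^3$. Gittins and Larson~\cite{GL} settled both problems in all dimensions. Our purpose is to give a simpler proof of their result.

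\subsection{Cuboids and their eigenvalues}
Throughout, a \emph{cuboid} is a set $R=\prod_{i=1}^n(0,a_i)$ with $\prod_{i=1}^n a_i=1$, and $Q$ is the unit cube. Unless stated otherwise the sides are ordered increasingly, so that $a_1\leq 1\leq a_n$. We put
\[
\rho(R)=\frac{a_n}{a_1},\qquad
d(R)=1-\rho(R)^{-1/2}\in[0,1),\qquad
\sigma(R)=\sum_{i=1}^n\frac1{a_i}.
\]
Thus $d(R)$ measures how far $R$ is from $Q$, and $\sigma(R)$ is half the perimeter of $R$. The measure of the unit ball in $\R^m$ is denoted by $\omega_m$.

Let $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. By separation of variables, the number of eigenvalues of $R$ not exceeding $\eta\geq0$ is
\begin{equation}\label{eq:N}
\#\Bigl\{z\in I^n:\ \sum_{i=1}^n\frac{z_i^2}{a_i^2}\leq\frac{\eta}{\pi^2}\Bigr\},
\end{equation}
with $I=\N$ for Dirichlet and $I=\N_0$ for Neumann conditions. We call these numbers $N^\Dir(\eta,R)$ and $N^\Neu(\eta,R)$.

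\subsection{Main results}
As in~\cite{GL}, the rates are expressed through the remainder in the classical lattice point problem for ellipsoids.

\begin{definition}\label{def:theta}
We denote by $\theta_n$ any number for which, as $t\to\infty$,
\begin{equation}\label{eq:theta}
\#\Bigl\{z\in\Z^n:\ \sum_{i=1}^n\frac{z_i^2}{a_i^2}\leq t^2\Bigr\}
=\omega_nt^n\prod_{i=1}^na_i+O(t^{\theta_n})
\end{equation}
holds uniformly for $(a_1,\dots,a_n)$ in compact subsets of $(0,\infty)^n$.
\end{definition}

The classical value is $\theta_n=n(n-1)/(n+1)$, see Herz~\cite{Herz}; a proof which makes the uniformity explicit is in~\cite[Proposition~2.1]{BL}. For $n\geq5$ one can take $\theta_n=n-2$, by a theorem of G\"otze~\cite{Go}. Increasing $\theta_n$ only weakens the statements below, so we assume that $\theta_n<n-1$.

Necessarily $\theta_n\geq n-2$. Indeed, if all $a_i=1$ and $t^2$ moves from an integer $j$ to $j+\frac12$, then the left-hand side of~\eqref{eq:theta} is constant, whilst the main term grows by an amount comparable to $t^{n-2}$. Hence
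\[
\alpha:=n-1-\theta_n\in(0,1].
\]

The next two theorems are Theorems~1.1--1.3 of~\cite{GL}.

\begin{theorem}\label{thm:shape}
Let $n\geq2$. For each $k\in\N$, let $a^*_{1,k}\leq\dots\leq a^*_{n,k}$ be the sides of any cuboid which minimises $\lambda_k$, or of any cuboid which maximises $\mu_k$. Then, as $k\to\infty$,
\[
a^*_{i,k}=1+O\bigl(k^{(\theta_n-(n-1))/(2n)}\bigr),\qquad i=1,\dots,n.
\]
\end{theorem}

\begin{theorem}\label{thm:value}
Let $n\geq 2$, and let $\lambda_k^*=\min_R\lambda_k(R)$ and $\mu_k^*=\max_R\mu_k(R)$, where $R$ runs over all cuboids. Then, as $k\to\infty$,
\[
|\lambda_k(Q)-\lambda_k^*|+|\mu_k(Q)-\mu_k^*|=O\bigl(k^{(\theta_n-(n-2))/n}\bigr).
\]
\end{theorem}

Both will be read off from a single inequality, which holds however thin the cuboid is.

\begin{theorem}\label{thm:global}
Let $n\geq2$. There are constants $c,C>0$, depending only on $n$ and $\theta_n$, such that for every cuboid $R$ and every $k\in\N$,
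\begin{equation}\label{eq:global}
\min\bigl\{\lambda_k(R)-\lambda_k(Q),\ \mu_k(Q)-\mu_k(R)\bigr\}
\geq c\,d(R)^2k^{1/n}-Ck^{(1-\alpha)/n}.
\end{equation}
\end{theorem}

\subsection{Strategy of proof}
On a compact family of cuboids, \eqref{eq:theta} gives two-term asymptotics for the eigenvalues, and the cube is singled out by having the least perimeter. This part of the argument goes back to~\cite{AF}, and our Lemma~\ref{lem:asymp} is a condensed form of the inclusion--exclusion computation in~\cite[Section~2.3]{GL}. The difficulty is that~\eqref{eq:theta} says nothing about cuboids which degenerate as $k\to\infty$.

Earlier proofs deal with these by estimating the counting functions against the Weyl term, with a correction which is explicit in the shortest side. In~\cite{GL} this is done by combining P\'olya's inequalities, a product argument of Laptev, the Aizenman--Lieb identity, bounds for one-dimensional Riesz means, and the planar bounds of Laugesen and Liu~\cite{LL}. Marshall~\cite{M} uses Poisson summation with control of the anisotropy, together with a separate argument for the thinnest cuboids. The most elementary route known to us is that of Guo and Wang~\cite[Proposition~2.1]{GW}. They replace lattice sums over cross-sections by integrals, estimate the remaining Riemann sum by triangles on an interval of convexity or concavity, and use compactness when that sum has few terms. The thinnest Neumann cuboids again need their own argument, see~\cite[Section~3]{GJ}.

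We need no such estimate. Instead we compare an elongated cuboid directly with the cuboid obtained by halving its longest side and doubling its shortest. Only two sides change, so the comparison is planar in every dimension. It amounts to matching each column of lattice points with a taller neighbour, and involves no integrals and no distinction between spectral regimes. Repeating the operation brings every cuboid into a fixed compact family. Apart from~\eqref{eq:theta}, in terms of which the theorems are stated, we use no result from the literature.

\subsection{Further remarks}
The gain in our comparison comes from the decrease of the column heights, as it does in the planar bounds of~\cite{AF,LL}. Inequalities between entire spectra, including those of rectangles of equal area, were studied by Coleman~\cite{Co} under the name of subspectrality. We do not know of an earlier use of cutting and stacking in the present problem. The papers~\cite{M,GW,GJ} cover many convex bodies other than ellipsoids, and~\cite{BL} treats Robin conditions; we do not consider these extensions.

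Section~\ref{sec:prelim} contains the comparison, the reduction to a compact family, and the asymptotics on that family. The three theorems are proved in Section~\ref{sec:proofs}. Section~\ref{sec:means}, on which they do not depend, concerns averages and Riesz means.

\section{Preliminaries}\label{sec:prelim}

We say that a cuboid $R'$ \emph{dominates} a cuboid $R$ if
\[
N^\Dir(\eta,R')\geq N^\Dir(\eta,R)\quad\text{and}\quad
N^\Neu(\eta,R')\leq N^\Neu(\eta,R)\qquad\text{for all }\eta\geq0.
\]
Equivalently, $\lambda_k(R')\leq\lambda_k(R)$ and $\mu_k(R')\geq\mu_k(R)$ for all $k$. This relation is reflexive and transitive.

\subsection{Cutting and stacking}

\begin{lemma}\label{lem:stack}
If $\rho(R)\geq64$, then the cuboid $R'$ with sides $2a_1,a_2,\dots,a_{n-1},a_n/2$ dominates~$R$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(R)$ and keep the sides of $R'$ in the stated order. It suffices to compare the counts~\eqref{eq:N} for fixed $z_2,\dots,z_{n-1}$. Unless both are zero, we can define $r\geq 0$ by $r^2=a_n^2\bigl(\eta/\pi^2-\sum_{1<i<n}z_i^2/a_i^2\bigr)$. We are then counting points in the ellipse
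\[
\rho^2x^2+y^2\leq r^2,
\]
where $(x,y)=(z_1,z_n)$ for $R$, and $(x,y)=(z_1/2,2z_n)$ for $R'$. In passing from $R$ to $R'$ we lose the points with $x$ an integer and $y$ odd, and we gain those with $x$ half an odd integer and $y$ even. The column at $x\leq r/\rho$ has height $h(x)=(r^2-\rho^2x^2)^{1/2}$, and the number $m(x)$ of points lost or gained in it satisfies $|m(x)-h(x)/2|\leq1$.

The unfavourable changes are the losses at $x=1,2,\dots$ in the Dirichlet case, and the gains at $x=\frac12,\frac32,\dots$ in the Neumann case. In both cases the change in the column at $x-\frac12$ is favourable. Let $x_1<\dots<x_M$ be the unfavourable positions in $[0,r/\rho]$. We may assume that $M\geq1$. Then $x_j\geq j-\frac12$ and $0<r<\rho(M+1)\leq2\rho M$. Since $0\leq h\leq r$,
\[
h(x_j-\tfrac12)-h(x_j)
\geq\frac{h(x_j-\frac12)^2-h(x_j)^2}{2r}
=\frac{\rho^2(x_j-\frac14)}{2r}
\geq\frac{\rho\,(j-\frac34)}{4M}.
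\]
As $\sum_{j=1}^M(j-\frac34)=M(2M-1)/4\geq M^2/4$, it follows that
\[
\sum_{j=1}^M\bigl(m(x_j-\tfrac12)-m(x_j)\bigr)\geq\frac{\rho M}{32}-2M\geq0.
\]
Thus the favourable changes are at least as numerous as the unfavourable ones.
\end{proof}

\subsection{Reduction to a compact family}
Let $\K$ be the family of cuboids with $\rho\leq64$. Their sides lie in $[1/64,64]$.

\begin{lemma}\label{lem:reduce}
Every cuboid $R$ is dominated by some $\widetilde R\in\K$ with $\sigma(\widetilde R)-n\geq d(R)^2/2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:stack} repeatedly, reordering the sides, for as long as $\rho>64$. Each step lowers the positive quantity $\sigma$ by $\frac1{2a_1}-\frac1{a_n}\geq\frac1{4a_1}\geq\frac14$, so the process ends at some $\widetilde R\in\K$. Either $\widetilde R=R$, or the last step produced two sides with ratio at least $16$, in which case $d(\widetilde R)\geq\frac34$. In both cases $d(\widetilde R)^2\geq d(R)^2/2$.

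Now let $a_1\leq\dots\leq a_n$ be the sides of $\widetilde R$. By the arithmetic--geometric mean inequality,
\[
\sigma(\widetilde R)
=\bigl(a_1^{-1/2}-a_n^{-1/2}\bigr)^2+\frac2{\sqrt{a_1a_n}}+\sum_{1<i<n}\frac1{a_i}
\geq\frac{d(\widetilde R)^2}{a_1}+n\geq d(\widetilde R)^2+n.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:exist}
Eigenvalues depend continuously on the sides, and $\K$ is compact. So Lemma~\ref{lem:reduce} shows that optimal cuboids exist, and that for every $n$ and $k$ one of them has $a_n/a_1\leq64$. We have not tried to optimise this constant.
\end{remark}

\subsection{Asymptotics on the compact family}

\begin{lemma}\label{lem:asymp}
There are constants $A_n,B_n>0$ such that, uniformly for $R\in\K$ and $k\in\N$,
\begin{align*}
\lambda_k(R)&=A_nk^{2/n}+B_n\sigma(R)k^{1/n}+O(k^{(1-\alpha)/n}),\\
\mu_k(R)&=A_nk^{2/n}-B_n\sigma(R)k^{1/n}+O(k^{(1-\alpha)/n}).
\end{align*}
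\end{lemma}

\begin{proof}
Let $N$ be $N^\Dir$ (upper signs) or $N^\Neu$ (lower signs), and put $\|z\|^2=\sum_iz_i^2/a_i^2$. All estimates below are uniform on $\K$. A point of $\N_0^n$ with $j$ vanishing coordinates has $2^{n-j}$ images under changes of sign, so
\[
2^nN(\pi^2t^2,R)=\sum_{z\in\Z^n,\ \|z\|\leq t}\ \prod_{i=1}^n\bigl(1\mp\mathbf 1_{\{z_i=0\}}\bigr).
\]
Expand the product and let $t\to\infty$. The constant term is handled by~\eqref{eq:theta}. The term $\mathbf 1_{\{z_i=0\}}$ counts the lattice points of an $(n-1)$-dimensional ellipsoid. The union of the $(n-1)$-dimensional unit cubes centred at these points lies between the ellipsoids with parameters $t-O(1)$ and $t+O(1)$, so their number is $\omega_{n-1}t^{n-1}/a_i+O(t^{n-2})$. The other terms involve only points with at least two vanishing coordinates, of which there are $O(t^{n-2})$. Since $\theta_n\geq n-2$,
\begin{equation}\label{eq:count}
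2^nN(\pi^2t^2,R)=\omega_nt^n\mp\omega_{n-1}\sigma(R)t^{n-1}+O(t^{\theta_n}).
\end{equation}

To invert this, put $t_k=2(k/\omega_n)^{1/n}$ and $\kappa=\omega_{n-1}/(n\omega_n)$. For $t=t_k\pm\kappa\sigma(R)+s$ with $|s|\leq1$, formula~\eqref{eq:count} becomes
\[
2^n\bigl(N(\pi^2t^2,R)-k\bigr)=n\omega_nt_k^{n-1}\bigl(s+O(t_k^{-\alpha})\bigr).
\]
For a large constant $L$ and all large $k$, this is negative at $s=-Lt_k^{-\alpha}$ and positive at $s=Lt_k^{-\alpha}$. The $k$th and the $(k+1)$st smallest eigenvalues therefore lie between the two corresponding values of $\pi^2t^2$. Hence $\lambda_k(R)$, respectively $\mu_k(R)$, equals
\[
\pi^2\bigl(t_k\pm\kappa\sigma(R)+O(t_k^{-\alpha})\bigr)^2
=\pi^2t_k^2\pm2\pi^2\kappa\sigma(R)t_k+O(t_k^{1-\alpha}),
\]
where we used $\alpha\leq1$. For the finitely many remaining $k$ the eigenvalues are bounded on $\K$, so it is enough to enlarge the implied constant.
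\end{proof}

\section{Convergence of optimal cuboids \& optimal eigenvalues}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Take $\widetilde R$ from Lemma~\ref{lem:reduce}. Since $\widetilde R$ dominates $R$,
\[
\lambda_k(R)-\lambda_k(Q)\geq\lambda_k(\widetilde R)-\lambda_k(Q),
\qquad
\mu_k(Q)-\mu_k(R)\geq\mu_k(Q)-\mu_k(\widetilde R).
\]
By Lemma~\ref{lem:asymp}, applied to $\widetilde R$ and $Q$, each right-hand side is
\[
B_n\bigl(\sigma(\widetilde R)-n\bigr)k^{1/n}+O(k^{(1-\alpha)/n}).
\]
As $\sigma(\widetilde R)-n\geq d(R)^2/2$, this gives~\eqref{eq:global} with $c=B_n/2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:shape} and~\ref{thm:value}]
Let $R$ be any minimiser of $\lambda_k$ and put $\Delta=\lambda_k(Q)-\lambda_k^*$, or let $R$ be any maximiser of $\mu_k$ and put $\Delta=\mu_k^*-\mu_k(Q)$. In either case $\Delta\geq0$, and~\eqref{eq:global} yields
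\[
\Delta+c\,d(R)^2k^{1/n}\leq Ck^{(1-\alpha)/n}.
\]
The resulting bound on $\Delta$ is Theorem~\ref{thm:value}, because $1-\alpha=\theta_n-(n-2)$. We also obtain $d(R)=O(k^{-\alpha/(2n)})$. Every side of $R$ satisfies
\begin{equation}\label{eq:sides}
(1-d(R))^2=\rho(R)^{-1}\leq a_i\leq\rho(R)=(1-d(R))^{-2},
\end{equation}
and Theorem~\ref{thm:shape} follows.
\end{proof}

\section{Eigenvalue averages \& Riesz means}\label{sec:means}

Since~\eqref{eq:global} holds for all cuboids and all $k$, it can be summed. The Dirichlet half of the next result is~\cite[Proposition~4.3]{GL}. The Neumann half was conjectured in~\cite[Section~4]{GL}. Optimal cuboids exist as in Remark~\ref{rem:exist}.

\begin{proposition}
Let $n\geq2$. The sides of any cuboid which minimises $\frac1k\sum_{j=1}^k\lambda_j$, or maximises $\frac1k\sum_{j=0}^k\mu_j$, are $1+O(k^{(\theta_n-(n-1))/(2n)})$ as $k\to\infty$.
\end{proposition}

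\begin{proof}
Let $R$ be optimal. Compare it with $Q$ by summing~\eqref{eq:global} over the indices $1,\dots,k$, recalling that $\mu_0=0$. This gives
\[
c\,d(R)^2\sum_{j=1}^kj^{1/n}\leq C\sum_{j=1}^kj^{(1-\alpha)/n}.
\]
Thus $d(R)^2=O(k^{-\alpha/n})$, and we conclude by~\eqref{eq:sides}.
\end{proof}

For $\gamma>0$ and $N=N^\Dir$ or $N^\Neu$, the Riesz mean of order $\gamma$ at $\Lambda>0$ is the sum of $(\Lambda-\nu)^\gamma$ over the eigenvalues $\nu\leq\Lambda$. It equals
\[
\gamma\int_0^\Lambda(\Lambda-\eta)^{\gamma-1}N(\eta,R)\,d\eta.
\]
For $\gamma=0$ it is $N(\Lambda,R)$. Optimal cuboids again exist by Lemma~\ref{lem:reduce}, since on $\K$ the Riesz means are continuous if $\gamma>0$ and take finitely many values if $\gamma=0$. We recover~\cite[Propositions~4.1 and~4.2]{GL}.

\begin{proposition}
Let $n\geq2$ and $\gamma\geq0$. The sides of any cuboid which maximises the Dirichlet, or minimises the Neumann, Riesz mean of order $\gamma$ at $\Lambda$ are $1+O(\Lambda^{(\theta_n-(n-1))/4})$ as $\Lambda\to\infty$.
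\end{proposition}

\begin{proof}
On $\K$, formula~\eqref{eq:count} holds for all $t\geq0$ if the remainder is written as $O((1+t)^{\theta_n})$. By Lemma~\ref{lem:reduce} there are therefore $c',C'>0$ such that, for all cuboids $R$ and all $\eta\geq0$, both $N^\Dir(\eta,Q)-N^\Dir(\eta,R)$ and $N^\Neu(\eta,R)-N^\Neu(\eta,Q)$ are at least
\[
c'd(R)^2\eta^{(n-1)/2}-C'(1+\eta)^{\theta_n/2}.
\]
Take $\eta=\Lambda$ if $\gamma=0$, and otherwise integrate against $\gamma(\Lambda-\eta)^{\gamma-1}$ over $(0,\Lambda)$. For an optimal $R$ this gives $d(R)^2\Lambda^{\gamma+(n-1)/2}=O(\Lambda^{\gamma+\theta_n/2})$. Hence $d(R)=O(\Lambda^{-\alpha/4})$, and~\eqref{eq:sides} completes the proof.
\end{proof}

\end{document}
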